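\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\step}[2]{\par\medskip\noindent STEP #1 (#2).}

\title{Sharp Averaging Rates and Biased Fluctuations for a Fully-Coupled Piecewise Deterministic Markov Process in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Austin's stochastic Hodgkin-Huxley model of an axon carrying point-like ion channels at spacing $1/N$, when part of the channel transitions are accelerated by a factor $1/\e$. Genadot and Thieullen showed that, for fixed $N$, the potential converges in law to that of an averaged Piecewise Deterministic Markov Process (PDMP). We find the exact order of this approximation in both parameters. The Wasserstein distance between the two laws on $\CC([0,T],H^1_0)$ is at most a constant times
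\[
\e^{1/2}+\e^{1/4}N^{-1/2}+\big(\e\log(e/\e)\big)^{1/4}N^{-3/4},
\]
with no relation required between $\e$ and $N$. Under a non-degeneracy condition, this order is attained for the worst initial configuration. For fixed $N$ we also prove a central limit theorem at scale $\sqrt\e$ in $H^\theta$, $\theta<1/2$. The limit is in general not centered: it has an explicit drift which involves the square root of the fast generator.
\end{abstract}

\section{Introduction}

In the theory of Hodgkin and Huxley \cite{HH}, a nerve impulse is sustained by currents flowing through voltage-gated ion channels. Austin \cite{Austin} analysed a version of this theory in which each channel is a point source in a heat equation and changes state at random, at rates which depend on the potential at its position. The result is a fully-coupled Piecewise Deterministic Markov Process (PDMP) in infinite dimensions, in the sense of \cite{BR}. Genadot and Thieullen \cite{GT12} accelerated some of the transitions by a factor $1/\e$. Their theorem says that, for a fixed number of channels, the potential converges in law in $\CC([0,T],H^1_0)$ to the potential of a simpler PDMP, in which only the slow transitions remain. The theorem does not say how large the error is, nor how it depends on the number of channels. These are the questions we answer.

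Two later works are closest to ours. The first is the central limit theorem of \cite{GT14}, again for a fixed number of channels; we compare it with ours in Remark \ref{rem:compare}. The second is due to Genadot \cite{G}, who obtained deviation bounds in $L^2$ when all transitions are fast and the point sources are mollified. For channels at spacing $1/N$, his bounds give convergence provided $\e N^3\to0$. Qian and Yin \cite{QY} recently proved moderate deviations for evolution equations with fast switching, when the reaction term is Lipschitz on the state space, which excludes point sources. Averaging is also known for a Robin coefficient switched by an autonomous chain \cite{Col}, for jump processes driven by a fast ergodic dynamics \cite{KSV}, and for time-fractional equations \cite{BF}, with a rate when the fast variable does not depend on the slow one. For PDMPs in finite dimension we refer to \cite{FGR,PTW}, and for error bounds in the limit of many channels with a single time scale to \cite{FMM}.

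We keep the model, the assumptions and the topology of \cite{GT12}, with point sources and any number of slow classes. We construct a coupling of the original and averaged processes and bound the error for all $\e$ and $N$ (Theorem \ref{th:upper}). In particular averaging holds uniformly in $N$, and the condition $\e N^3\to0$ can be dropped, also in the model of \cite{G} (Remark \ref{rem:mollified}). We then show that each of the three terms in our bound is necessary, whatever the coupling (Theorem \ref{th:lower}). For fixed $N$ the exact rate is $(\e\log(1/\e))^{1/4}$, much slower than the rate $\sqrt\e$ familiar in averaging.

The scale $\sqrt\e$ is recovered in weaker norms, where we prove a central limit theorem (Theorem \ref{th:clt}). During one sojourn, of duration about $\e$, a point source moves the potential at its own position by about $\sqrt\e/N$. This displacement is correlated with the state of the channel, and it biases the mean current by an amount as large as the Gaussian fluctuations. The bias is expressed through the square root of the fast generator. Square roots of switching rates are known to govern linear diffusion with a randomly switching boundary \cite{LK}, and fractional powers of a fast generator appear, for another reason, in equations driven by fractional Brownian motion \cite{HL}. We have not found the present drift in the literature.

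The paper is arranged as follows. Section \ref{sec:model} describes the model and states the three theorems, and Section \ref{sec:proofs} proves them. In Section \ref{sec:example} we compute the drift and the variance for sodium channels. Two appendices collect estimates on the heat semi-group and three standard tools.

\subsection{Basic notations}

Let $I=[0,1]$ and let $(\cdot,\cdot)$ be the scalar product of $L^2(I)$. For $\theta\in[0,1]$, $H^\theta$ is the Hilbert space with norm
\[
\|w\|_\theta^2=\sum_{n\geq1}(1+n^2\pi^2)^\theta\,(w,\sqrt2\sin(n\pi\cdot))^2 .
\]
Thus $H^0=L^2(I)$, and $H^1=H^1_0(I)$, which we call $H$. Its dual is $H^*$, and $\|w\|_\infty\leq \|w\|_H$. The Dirichlet heat semi-group is $e^{t\D}$ and its kernel is $p_t(x,x')$.

For $N\geq2$ we put $\II=\{1,\dots,N-1\}$ and $x_i=i/N$. For $a\in\R^\II$ we write
\[
|a|_\infty=\max_i|a_i|,\qquad |a|_2^2=\frac1N\sum_{i}a_i^2,\qquad A_ta=\frac1N\sum_{i}a_i\,p_t(\cdot,x_i),\qquad A'_t=\partial_tA_t .
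\]
The following functions of $h>0$ describe the size of $A$:
\[
\kappa(h)=1+\frac1{N\sqrt h},\qquad m(h)=h\Big(1+\log_+\frac1h\Big)+\frac{\sqrt h}N,\qquad \omega(h)=h^{1/2}+\frac{h^{1/4}}{N^{1/2}} .
\]
Since $m$ increases and $m(h)/h$ decreases, $m(h)\leq(1+h/\e)m(\e)$ for all $h,\e>0$. For $\e\in(0,1]$ we set $L=\log(e/\e)$, $\delta=\e(1+L/N)$ and
\[
\rho=\e^{1/2}+\frac{\e^{1/4}}{N^{1/2}}+\frac{(\e L)^{1/4}}{N^{3/4}},\qquad \eta=\e L+\sqrt{\frac\delta N}.
\]
The letters $C$ and $c$ stand for positive constants which depend only on the time horizon $T$, the initial potential and the data of one channel. Unless $N$ is said to be fixed, they depend neither on $\e$, nor on $N$, nor on the initial configuration. From $\e L^2\leq C\sqrt\e$ we get
\begin{equation}\label{scales}
m(\e)\leq\eta\leq C\rho,\qquad \omega(\delta)\leq C\rho .
\end{equation}

\section{Statement of the model and results}\label{sec:model}

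\subsection{The spatial stochastic Hodgkin-Huxley model with two time scales}

One channel sits at each point $x_i$, $i\in\II$. Its state $r^\e_t(i)$ belongs to a finite set $E=E_1\sqcup\dots\sqcup E_l$. We write $[\xi]=j$ if $\xi\in E_j$, and $\bar r^\e_t(i)=[r^\e_t(i)]$. At local potential $y$, a channel in state $\xi$ carries the current
\[
g(y,\xi)=c_\xi(v_\xi-y),
\]
where $c_\xi\geq0$ and $v_\xi\in\R$. With $y^\e_i(t)=u^\e_t(x_i)$, the potential solves
\begin{equation}\label{pde}
\partial_tu^\e_t=\D u^\e_t+\frac1N\sum_{i\in\II}g\big(y^\e_i(t),r^\e_t(i)\big)\,\delta_{x_i},\qquad u^\e_t(0)=u^\e_t(1)=0 .
\end{equation}
Channel $i$ jumps from $\xi$ to $\zeta\neq\xi$ at rate $\e^{-1}\alpha_{\xi\zeta}(y^\e_i(t))$ if $[\xi]=[\zeta]$, and at rate $\alpha_{\xi\zeta}(y_i^\e(t))$ otherwise. Two channels never jump together. The initial potential $u_0$ and the initial configuration $q_0\in E^\II$ are deterministic.

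We denote by $Q(y)$ the Markov generator on $E$ formed with the rates $\alpha_{\xi\zeta}(y)$, $[\xi]=[\zeta]$, and by $\hat Q(y)$ the one formed with the other rates.

\subsection{Averaged model and main results}

\subsubsection{Main assumptions and averaged equation.}

The following assumptions, taken from \cite{GT12}, hold throughout.
\begin{itemize}
\item[(A1)] Each $\alpha_{\xi\zeta}$ is Lipschitz with a Lipschitz derivative. It either vanishes identically or takes its values in $[\alpha_-,\alpha^+]$, where $\alpha_->0$.
\item[(A2)] For all $j$ and $y$, the restriction of $Q(y)$ to $E_j$ has a unique stationary law $\mu_j(y)$.
\item[(A3)] $u_0\in H$ and $\D u_0\in H$.
\end{itemize}
The support $S_j$ of $\mu_j(y)$ is the only closed communicating class in $E_j$, and by (A1) it does not depend on $y$. Define
\[
\bar g(y,j)=\sum_{\xi\in E_j}\mu_j(y)(\xi)\,g(y,\xi),\qquad
\bar\alpha_{jj'}(y)=\sum_{\xi\in E_j}\sum_{\zeta\in E_{j'}}\mu_j(y)(\xi)\,\alpha_{\xi\zeta}(y)\quad(j\neq j').
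\]
The averaged PDMP $(u,\bar r)$ starts from $u_0$ and $([q_0(i)])_{i\in\II}$. With $y_i(t)=u_t(x_i)$, it solves
\begin{equation}\label{avg}
\partial_tu_t=\D u_t+\frac1N\sum_{i\in\II}\bar g\big(y_i(t),\bar r_t(i)\big)\,\delta_{x_i},\qquad u_t(0)=u_t(1)=0,
\end{equation}
and $\bar r(i)$ jumps from $j$ to $j'$ at rate $\bar\alpha_{jj'}(y_i(t))$. Both PDMPs are well defined for all times and their potentials are continuous in $H$, see \cite{Austin,BR,GT12}. The equations hold in the weak sense and in the mild sense:
\begin{equation}\label{mild}
u^\e_t=e^{t\D}u_0+\int_0^tA_{t-s}\,g(y^\e(s),r^\e_s)\,ds,\qquad
u_t=e^{t\D}u_0+\int_0^tA_{t-s}\,\bar g(y(s),\bar r_s)\,ds .
\end{equation}
Here $g$ and $\bar g$ act coordinate by coordinate. Note that $u$ is a measurable function of the path $\bar r$.

\subsubsection{Uniform boundedness.}

We need a priori bounds which are uniform in $N$ as well as in $\e$.

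\begin{proposition}\label{prop:bound}
Almost surely, for $w=u^\e$ and for $w=u$, and for all $0\leq s<t\leq T+1$,
\[
\|w_t\|_\infty\leq C,\qquad \|w_t-w_s\|_\infty\leq C\,m(t-s).
\]
\end{proposition}

\begin{proof}
The functions $g$ and $\bar g$ grow at most linearly in $y$, and $\kappa(t)\leq Ct^{-1/2}$. By \eqref{mild} and Lemma \ref{lem:heat}(1) of Appendix \ref{app:heat},
\[
\|w_t\|_\infty\leq C+C\int_0^t(t-s)^{-1/2}\|w_s\|_\infty\,ds .
\]
The singular Gronwall lemma (Lemma \ref{lem:gronwall}) gives the first bound. The currents are then bounded, and $t\mapsto e^{t\D}u_0$ is Lipschitz in $H$ by (A3). The second bound follows from Lemma \ref{lem:heat}(3).
\end{proof}

From now on $y$ ranges over a fixed compact interval.

\subsubsection{Rate of convergence.}

\begin{theorem}\label{th:upper}
There is a constant $C$ such that, for all $\e\in(0,1]$, $N\geq2$ and $q_0\in E^\II$, the processes $(u^\e,r^\e)$ and $(u,\bar r)$ can be constructed on one probability space with
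\begin{gather}
\EE\sup_{t\leq T}\|u^\e_t-u_t\|_H\leq C\rho,\label{main1}\\
\sup_{t\leq T,\ x\in I}\EE|u^\e_t(x)-u_t(x)|+\max_{i\in\II}\PP\big(\bar r^\e_t(i)\neq\bar r_t(i)\text{ for some }t\leq T\big)\leq C\eta .\label{main2}
\end{gather}
\end{theorem}

In particular, the laws of the whole paths $\bar r^\e$ and $\bar r$ on $[0,T]$ are within $CN\eta$ in total variation.

Let $\mathcal W(\e,N,q_0)$ be the infimum of the left-hand side of \eqref{main1} over all couplings. This is the Wasserstein distance between the laws of $u^\e$ and $u$ on $\CC([0,T],H)$. A lower bound requires that the fast transitions affect the current. We call the class $j$ \emph{active at} $x$ if $g(u_0(x),\cdot)$ is not constant on $S_j$.

\begin{theorem}\label{th:lower}
\begin{enumerate}
\item Suppose that at each $x\in I$ some class is active. Then for all $\e\in(0,1]$ and $N\geq2$,
\[
c\rho\leq\max_{q_0}\mathcal W(\e,N,q_0)\leq C\rho .
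\]
\item Fix $N$, and fix $q_0$ such that $[q_0(i)]$ is active at $x_i$ for each $i$. There is $c'>0$ such that, for any choice of couplings,
\[
\lim_{\e\to0}\PP\Big(\sup_{t\leq T}\|u^\e_t-u_t\|_H\geq c'(\e L)^{1/4}\Big)=1 .
\]
\end{enumerate}
\end{theorem}

\subsubsection{Fluctuations.}

For $f\in\R^E$ put $\Pi(y)f(\xi)=\mu_{[\xi]}(y)(f)$. By (A2) the matrix $\Pi(y)-Q(y)$ is invertible, and $\varphi=(\Pi-Q)^{-1}(g-\Pi g)$ solves the Poisson equation
\begin{equation}\label{poisson}
-Q(y)\varphi(y,\cdot)(\xi)=g(y,\xi)-\bar g(y,[\xi]).
\end{equation}
By (A1), (A2) and Cramer's rule, $\mu_j$, $\bar g$ and $\varphi$ have locally Lipschitz derivatives in $y$. Let $\psi=\partial_y\varphi$. With everything evaluated at $y$, define
\begin{align}
\sigma^2(y,j)&=\sum_{\xi\neq\zeta\in E_j}\mu_j(\xi)\,\alpha_{\xi\zeta}\,(\varphi(\zeta)-\varphi(\xi))^2=2\mu_j\big(\varphi\,(g-\Pi g)\big),\label{sigma}\\
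b(y,j)&=\frac12\,\mu_j\big(g\,(-Q)^{1/2}\psi\big),\qquad\text{where}\quad(-Q)^{1/2}=\int_0^\infty(-Q)e^{sQ}\frac{ds}{\sqrt{\pi s}}.\label{drift}
\end{align}
Let $(W_i)_{i\in\II}$ be independent Brownian motions, independent of $\bar r$. We set
\begin{gather}
V_i(t)=\frac1N\int_0^tb(y_i(s),\bar r_s(i))\,ds+\int_0^t\sigma(y_i(s),\bar r_s(i))\,dW_i(s),\label{V}\\
\beta_i(t)=\partial_y\bar g(y_i(t),\bar r_t(i)),\nonumber
\end{gather}
and we consider the linear equation
\begin{equation}\label{limit}
dz_t=\D z_t\,dt+\frac1N\sum_{i\in\II}\big(\beta_i(t)z_t(x_i)\,dt+dV_i(t)\big)\,\delta_{x_i},\qquad z_0=0,
\end{equation}
with Dirichlet boundary conditions. The solution is too rough to be evaluated at $x_i$, but $\int_0^tz_s\,ds$ belongs to $H$, and $z_t(x_i)\,dt$ stands for the differential of its value at $x_i$. The solution is constructed path by path in Step 1 of Section \ref{sec:clt}.

\begin{theorem}\label{th:clt}
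Fix $N$, $q_0$ and $\theta\in[0,1/2)$. Let $z^\e=(u^\e-u)/\sqrt\e$, for the coupling constructed in the proof of Theorem \ref{th:upper}. As $\e\to0$, the pair $(\bar r^\e,z^\e)$ converges in law to $(\bar r,z)$ in $\mathbb D([0,T],\{1,\dots,l\}^\II)\times\CC([0,T],H^\theta)$.
\end{theorem}

Given $\bar r$, the process $z$ is Gaussian. Its conditional mean solves \eqref{limit} with $\sigma=0$, so it vanishes only if $b(y_i(t),\bar r_t(i))=0$ for all $i$ and almost all $t$. When $l=1$, $u$ is deterministic and the coupling plays no role.

\begin{remark}\label{rem:compare}
This remark concerns the arXiv versions of \cite{GT12,GT14}. Theorem 2 of \cite{GT14} states, for point sources, that $z^\e$ converges in $\CC([0,T],H)$ to a limit with no term $b$. That statement has to be amended in two respects. By Theorem \ref{th:lower}(2), $z^\e$ is in general not tight in this space, and by Theorem \ref{th:clt} the limit is in general not centered.

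The drift comes from the time derivative of the solution of the Poisson equation. In Step 4 of the identification of the limit in \cite{GT12}, this derivative is bounded uniformly in $\e$. For $l=1$ such a bound would give $\EE V^\e(t)\to0$ for the process $V^\e$ of Section \ref{sec:clt}, whereas the limit is $\EE V(t)$. We therefore do not use it. The averaging theorem of \cite{GT12} is not affected, since it follows from Theorem \ref{th:upper}.
\end{remark}

\subsubsection{Plan of the proofs.}

As in \cite{GT12}, we begin with a Poisson equation and with the all-fast case $l=1$. The local potential has only H\"older bounds in time, so we evaluate $\varphi$ at its average over the last $\e$ units of time. This splits the centered current into a martingale with sub-Gaussian increments and remainders with deterministic bounds (Section \ref{sec:fast}).

For $l>1$ we must also make the slow jumps of the two processes occur at exactly the same times. We do so by letting the averaged process sample the fast state by coupling from the past \cite{PW} (Section \ref{sec:general}).

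The lower bound comes from the initial layer and from unusually long sojourns (Section \ref{sec:lower}). The central limit theorem follows once the limit of one of the remainders is computed (Section \ref{sec:clt}).

\section{Proof of the main results}\label{sec:proofs}

\subsection{The all-fast case}\label{sec:fast}

The five steps below are valid for every $l$. They prove Theorem \ref{th:upper} when $l=1$.

\step{1}{Construction and resets}
A \emph{fast edge} is a pair $(\xi,\zeta)$ with $\xi\neq\zeta$, $[\xi]=[\zeta]$ and $\alpha_{\xi\zeta}\not\equiv0$. Each channel $i$ receives the following objects, all of them independent.
\begin{itemize}
\item A Poisson measure $\NN_i$ with atoms $(t,\xi,\zeta,U)$, where $t>0$, $(\xi,\zeta)$ is a fast edge and $U\in[0,\alpha^+]$. Its intensity is $\e^{-1}dt\,dU$ on each edge. An atom moves the channel to $\zeta$ if the channel is in state $\xi$ and $U<\alpha_{\xi\zeta}(y_i^\e(t))$.
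\item A Poisson clock of rate $\Lambda=|E|\alpha^+$, which rings at times $\tau_{i,1}<\tau_{i,2}<\cdots$. Each ring has a mark $(\zeta,U)$, uniform on $E\times[0,\alpha^+]$. A ring at time $t$ moves the channel from its state $\xi$ to $\zeta$ if $[\zeta]\neq[\xi]$ and $U<\alpha_{\xi\zeta}(y^\e_i(t))$.
\end{itemize}
Solving \eqref{pde} between these events produces $(u^\e,r^\e)$. Let $(\FF_t)$ be the filtration generated by the atoms and the marked rings. If the atoms are used with a constant potential $y$ and the rings are ignored, we obtain the \emph{chain frozen at} $y$, whose generator is $\e^{-1}Q(y)$.

Choose a root $o_j\in S_j$ in each class. Every state of $E_j$ leads to $o_j$, so there is a spanning tree of $E_j$ made of fast edges directed towards $o_j$. List the edges of these $l$ trees by decreasing distance to the root. An interval of length $\e$ is a \emph{reset} for $\NN_i$ if the atoms in it carry exactly the listed edges, in this order, and all have $U<\alpha_-$. This has probability at least $p_*>0$, where $p_*$ depends neither on $\e$ nor on the roots.

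The atoms of a reset take every state of $E_j$ to $o_j$, whatever the potential does in the meantime. Since disjoint intervals are independent, we get in particular
\begin{equation}\label{mixing}
\|e^{sQ(y)}-\Pi(y)\|\leq Ce^{-cs},\qquad s\geq0 .
\end{equation}

\step{2}{Poisson equation}
Put $y_i^\e(t)=y_i^\e(0)$ and $r^\e_t=q_0$ for $t<0$, and define
\begin{gather*}
\Gamma_i(t)=g(y^\e_i(t),r^\e_t(i))-\bar g(y^\e_i(t),\bar r^\e_t(i)),\\
\tilde y_i(t)=\frac1\e\int_{t-\e}^ty_i^\e(s)\,ds,\qquad \Phi_i(t)=\varphi(\tilde y_i(t),r^\e_t(i)).
\end{gather*}
Let $M_i$ be the compensated sum of the jumps of $\Phi_i$. It is an $(\FF_t)$-martingale whose jumps are bounded by $C$ and occur at rate at most $C/\e$. The function $\tilde y_i$ is continuously differentiable. Writing $y,\tilde y,r$ for $y^\e_i(t),\tilde y_i(t),r^\e_t(i)$, we thus have
\[
d\Phi_i=\Big[\big(\e^{-1}Q(y)+\hat Q(y)\big)\varphi(\tilde y,\cdot)(r)+\psi(\tilde y,r)\,\frac{y-y^\e_i(t-\e)}\e\Big]dt+dM_i .
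\]
We multiply by $\e$ and use \eqref{poisson}. This gives
\begin{equation}\label{decomp}
\int_0^t\Gamma_i(s)\,ds=\e M_i(t)-\e\big(\Phi_i(t)-\Phi_i(0)\big)+\int_0^tR_i(s)\,ds,
\end{equation}
where
\begin{equation}\label{R}
R_i(t)=Q(y)\big(\varphi(\tilde y,\cdot)-\varphi(y,\cdot)\big)(r)+\psi(\tilde y,r)\big(y-y^\e_i(t-\e)\big)+\e\,\hat Q(y)\varphi(\tilde y,\cdot)(r).
\end{equation}
By Proposition \ref{prop:bound}, on $[0,T+1]$,
\begin{equation}\label{Rbound}
|\Gamma|_\infty+|\Phi|_\infty\leq C,\qquad |R|_\infty\leq Cm(\e)\leq C .
\end{equation}

\step{3}{Bound the martingale part}
For integers $0\leq n\leq T/\e$ let $D_{n,i}=M_i((n+1)\e)-M_i(n\e)$. By \eqref{decomp} and \eqref{Rbound}, $|D_{n,i}|\leq C$ almost surely.

\begin{lemma}\label{lem:subg}
There is a constant $C_0$ such that, for every deterministic real array $(\lambda_{n,i})$,
\[
\EE\exp\Big(\sum_{n,i}\lambda_{n,i}D_{n,i}\Big)\leq\exp\Big(\frac{C_0}2\sum_{n,i}\lambda_{n,i}^2\Big).
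\]
\end{lemma}

\begin{proof}
Fix $n$. If $|\lambda_{n,i}|>1$, then $\lambda_{n,i}D_{n,i}\leq C\lambda_{n,i}^2$. Let $X_t$ be the sum of $\lambda_{n,i}(M_i(t)-M_i(n\e))$ over the remaining indices $i$, and let $\nu(ds,dx)$ be the compensator of its jump measure. The process
\[
\exp\Big(X_t-\int_{n\e}^t\int(e^x-1-x)\,\nu(ds,dx)\Big),\qquad t\geq n\e,
\]
is a positive local martingale starting from $1$. The channels jump one at a time, and channel $i$ produces jumps of size at most $C|\lambda_{n,i}|\leq C$ at rate at most $C/\e$. So the double integral is at most $C\sum_i\lambda_{n,i}^2$ at $t=(n+1)\e$. Hence
\[
\EE\Big[\exp\Big(\sum_i\lambda_{n,i}D_{n,i}\Big)\,\Big|\,\FF_{n\e}\Big]\leq\exp\Big(C\sum_i\lambda_{n,i}^2\Big),
\]
and the lemma follows by successive conditioning.
\end{proof}

Let $\hat\Gamma_i(s)=D_{n,i}$ for $s\in[n\e,(n+1)\e)$, and let $K(t)=\int_0^t(\Gamma-\hat\Gamma-R)\,ds$. By \eqref{decomp}, $K(n\e)=-\e(\Phi(n\e)-\Phi(0))$. Since the integrand is bounded,
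\begin{equation}\label{Kbound}
\sup_{t\leq T}|K(t)|_\infty\leq C\e .
\end{equation}

\step{4}{Bound the convolution}

\begin{proposition}\label{prop:Z}
The process $Z_t=\int_0^tA_{t-s}\Gamma(s)\,ds$ satisfies
\[
\sup_{t\leq T,\ x\in I}\EE|Z_t(x)|\leq C\eta,\qquad \EE\sup_{t\leq T}\|Z_t\|_H\leq C\rho .
\]
\end{proposition}

\begin{proof}
For $a\in\{\e,\delta\}$ put $t'=(t-a)_+$ and $X^a_t=\int_0^{t'}A_{t-s}\hat\Gamma(s)\,ds$. An integration by parts gives
\[
Z_t-X^a_t=\int_{t'}^tA_{t-s}\Gamma(s)\,ds+\int_0^{t'}A_{t-s}R(s)\,ds+A_aK(t')+\int_0^{t'}A'_{t-s}K(s)\,ds .
\]
We apply Lemma \ref{lem:heat}, \eqref{Rbound} and \eqref{Kbound}. Integrals from $a$ to $T$ are read as $0$ if $a>T$. For $a=\e$ we find
\[
\|Z_t-X^\e_t\|_\infty\leq C\Big(\int_0^\e\kappa(s)\,ds+m(\e)+\e\kappa(\e)+\e\int_\e^T\frac{\kappa(s)}s\,ds\Big)\leq Cm(\e).
\]
For $a=\delta$, with $f(s)=s^{-1/2}+N^{-1/2}s^{-3/4}\geq s^{-1/2}\kappa(s)^{1/2}$, we find
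\[
\|Z_t-X^\delta_t\|_H\leq C\Big(\int_0^\delta f(s)\,ds+m(\e)+\e f(\delta)+\e\int_\delta^T\frac{f(s)}s\,ds\Big)\leq C\big(\omega(\delta)+m(\e)\big).
\]

It remains to estimate $X^a_t$, which is a deterministic linear function of the array $D=(D_{n,i})$. By the Cauchy-Schwarz inequality, the squares of the coefficients of $X^\e_t(x)$ have sum at most
\[
\frac\e{N^2}\sum_i\int_\e^Tp_s(x,x_i)^2\,ds\leq\frac{C\e}N\int_\e^Ts^{-1/2}\kappa(s)\,ds\leq\frac{C\e}N\Big(1+\frac LN\Big)=\frac{C\delta}N .
\]
Lemma \ref{lem:subg} then gives $\EE X^\e_t(x)^2\leq C\delta/N$, and the first claim follows.

Next, let $B_t$ be the linear map $D\mapsto X^\delta_t$, from the Euclidean space of arrays to $H$. In the same way, its Hilbert-Schmidt norm satisfies
\[
\|B_t\|_{HS}^2\leq\frac\e{N^2}\sum_i\int_\delta^T\|p_s(\cdot,x_i)\|_H^2\,ds\leq\frac{C\e}{N\sqrt\delta}.
\]
Since $\int_0^T|\hat\Gamma|_2^2\,ds\leq\frac\e N\sum_{n,i} D_{n,i}^2$, Lemma \ref{lem:heat}(2) bounds its operator norm:
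\[
\|B_t\|^2_{op}\leq\frac{C\e}N\int_\delta^T\frac{\kappa(s)}s\,ds\leq\frac{C\e}N\Big(L+\frac1{N\sqrt\delta}\Big).
\]
The logarithm of the number of times $n\e$ in $[0,T]$ is at most $CL$. By Lemmas \ref{lem:subg} and \ref{lem:max},
\[
\EE\max_{n\leq T/\e}\|X^\delta_{n\e}\|_H^2\leq\frac{C\e}N\Big(\frac{1+L/N}{\sqrt\delta}+L^2\Big)=\frac CN\big(\sqrt\delta+\e L^2\big)\leq\frac{C\sqrt\delta}N\leq C\omega(\delta)^2 .
\]
Finally, $\|Z_t-Z_{n\e}\|_H\leq C\omega(\e)$ for $t\in[n\e,(n+1)\e]$, by Lemma \ref{lem:heat}(3). The second claim now follows from \eqref{scales}.
\end{proof}

\step{5}{All bounds together}
Suppose that $(u,\bar r)$ is defined on the same space as $(u^\e,r^\e)$. Let $T_i$ be the first time at which $\bar r^\e(i)$ and $\bar r(i)$ differ, and put
\[
d_1(t)=\sup_{x\in I}\EE|u^\e_t(x)-u_t(x)|,\qquad d_2(t)=\max_{i\in\II}\PP(T_i\leq t).
\]
By \eqref{mild},
\[
u^\e_t-u_t=Z_t+\int_0^tA_{t-s}a(s)\,ds,\qquad a(s)=\bar g(y^\e(s),\bar r^\e_s)-\bar g(y(s),\bar r_s),
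\]
and $|a_i(s)|\leq C|y^\e_i(s)-y_i(s)|+C1_{\{T_i\leq s\}}$. Proposition \ref{prop:Z} and Lemma \ref{lem:heat}(1) give
\begin{equation}\label{d1}
d_1(t)\leq C\eta+C\int_0^t(t-s)^{-1/2}\big(d_1(s)+d_2(s)\big)\,ds .
\end{equation}
Using $\|p_s(\cdot,x_i)\|_H\leq Cs^{-3/4}$ instead, we get, path by path,
\[
\|u^\e_t-u_t\|_H\leq\sup_{s\leq T}\|Z_s\|_H+\frac CN\sum_i1_{\{T_i\leq T\}}+C\int_0^t(t-s)^{-3/4}\|u^\e_s-u_s\|_H\,ds .
\]
Lemma \ref{lem:gronwall} and Proposition \ref{prop:Z} then yield
\begin{equation}\label{Hbound}
\EE\sup_{t\leq T}\|u^\e_t-u_t\|_H\leq C\rho+Cd_2(T).
\end{equation}
If $l=1$ then $d_2=0$, and Theorem \ref{th:upper} follows from \eqref{d1}, \eqref{Hbound} and Lemma \ref{lem:gronwall}.

\subsection{The general case}\label{sec:general}

The slow rates $\alpha_{\xi\zeta}$ and $\bar\alpha_{jj'}$ are not close to each other, so it is not enough to give the two processes the same marks. At each ring we also provide the averaged process with a fast state. This state has exactly the stationary law, and it is usually equal to the true one.

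\step{1}{The coupling}
Let $\NN'_{i,n}$, $i\in\II$, $n\geq1$, be auxiliary Poisson measures with the same intensity as $\NN_i$ but on the whole time axis, independent of each other and of everything else. Put $\tau_{i,0}=0$. Let $\NN_{i,n}$ be the measure on $(-\infty,\tau_{i,n}]$ which equals $\NN_i$ on $(\tau_{i,n-1},\tau_{i,n}]$ and $\NN'_{i,n}$ before. Let $\mathcal T$ be the $\sigma$-field generated by all the ring times. Given $\mathcal T$, the $\NN_{i,n}$ are independent Poisson measures, because they use disjoint pieces of the $\NN_i$.

Fix the roots $o_j$ and consider a ring $\tau=\tau_{i,n}$. We call \emph{cells} the intervals $(\tau-(k+1)\e,\tau-k\e]$, $k\geq0$. Almost surely some cell is a reset for $\NN_{i,n}$. Start the chain frozen at $y$ from $o_j$ at the end of the most recent such cell, drive it by $\NN_{i,n}$, and call $\xi_{i,n}(y,j)$ its state at time $\tau$.

Given $\mathcal T$, this state has law $\mu_j(y)$. This is the argument of Propp and Wilson \cite{PW}: a frozen chain started at time $\tau-k\e$ from an independent state of law $\mu_j(y)$ still has this law at time $\tau$, and it ends at $\xi_{i,n}(y,j)$ with a probability which tends to $1$ as $k\to\infty$.

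We now define $(u,\bar r)$. Between rings, $\bar r$ is constant and $u$ solves \eqref{avg}. At a ring $\tau=\tau_{i,n}$ with mark $(\zeta,U)$, put
\[
j=\bar r_{\tau-}(i),\qquad \xi^*=\xi_{i,n}(y_i(\tau),j),
\]
and move $\bar r(i)$ to $[\zeta]$ if $[\zeta]\neq j$ and $U<\alpha_{\xi^*\zeta}(y_i(\tau))$.

Given $\mathcal T$, the past of $(u,\bar r)$ before $\tau$ is a function of the measures and marks attached to earlier rings. It is therefore independent of $\NN_{i,n}$ and of $(\zeta,U)$. Hence, given $\mathcal T$ and this past, the jump from $j$ to $j'$ has probability $\bar\alpha_{jj'}(y_i(\tau))/\Lambda$. This is the construction of the averaged PDMP by thinning. The realization of $(u,\bar r)$ depends on $\e$, but its law does not.

\step{2}{Disagreement at one ring}
Fix $\tau=\tau_{i,n}$ and $\tau'=\tau_{i,n-1}$. We claim that, when $\tau\leq T$,
\begin{equation}\label{onering}
\PP(T_i=\tau\mid\mathcal T)\leq C\Big(e^{-c(\tau-\tau')/\e}+m(\e)+\EE\big[|y^\e_i(\tau)-y_i(\tau)|\,\big|\,\mathcal T\big]\Big).
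\end{equation}
Call an atom $(s,\xi,\zeta,U)$ of $\NN_i$ with $\tau'<s<\tau$ \emph{discordant} if $U$ lies between $\alpha_{\xi\zeta}(y^\e_i(s))$ and $\alpha_{\xi\zeta}(y_i(\tau))$. On $\{T_i\geq\tau\}$, the true channel is in the class $j=\bar r_{\tau-}(i)$ throughout $(\tau',\tau)$. After a reset contained in $(\tau',\tau]$ it is at $o_j$, and it then follows the chain frozen at $y_i(\tau)$ until the next discordant atom. So $T_i=\tau$ implies one of three events:
\begin{itemize}
\item[(a)] no cell contained in $(\tau',\tau]$ is a reset;
\item[(b)] there is a discordant atom, at a time $s$, such that no cell contained in $(s,\tau]$ is a reset;
\item[(c)] $r^\e_{\tau-}(i)=\xi^*$, and the mark at $\tau$ is accepted by only one of the two processes.
\end{itemize}
Given $\mathcal T$, the probability of (a) is at most $Ce^{-c(\tau-\tau')/\e}$. The mark at $\tau$ is independent of $(\xi^*,y^\e_i(\tau),y_i(\tau))$ and the rates are Lipschitz, so the probability of (c) is bounded by the last term in \eqref{onering}.

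For (b), we condition on $\mathcal T$ and use the filtration which, at time $s\geq\tau'$, contains all the random objects except the atoms of $\NN_i$ after $s$. In this filtration $\NN_i$ is still Poisson after $\tau'$, and $y_i^\e$ is continuous and adapted. The key point is that $y_i(\tau)$ is already known at time $\tau'$, because no earlier ring uses the atoms of $\NN_i$ after $\tau'$. Hence discordant atoms arrive with intensity at most $C\e^{-1}|y^\e_i(s)-y_i(\tau)|$. By the strong Markov property, an atom at time $s$ is followed by no reset cell with conditional probability at most $Ce^{-c(\tau-s)/\e}$. The probability of (b) is thus at most
\[
\frac C\e\int_{\tau'}^\tau e^{-c(\tau-s)/\e}\,\EE\big[|y_i^\e(s)-y_i(\tau)|\,\big|\,\mathcal T\big]\,ds .
\]
By Proposition \ref{prop:bound}, $|y^\e_i(s)-y^\e_i(\tau)|\leq C(1+(\tau-s)/\e)m(\e)$. This proves \eqref{onering}.

\step{3}{Conclusion}
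The time $T_i$, when finite, is a ring of channel $i$. We sum \eqref{onering} over the rings $\tau_{i,n}\leq t$ and take expectations. The gap $\tau_{i,n}-\tau_{i,n-1}$ is exponential and independent of $\tau_{i,n-1}$, so
\[
\EE\sum_{n\geq1}1_{\{\tau_{i,n-1}\leq T\}}e^{-c(\tau_{i,n}-\tau_{i,n-1})/\e}\leq(1+\Lambda T)\frac{\Lambda\e}c .
\]
The process $y^\e_i-y_i$ is continuous, and adapted to the filtration of the marked rings enlarged at time $0$ by all the Poisson measures $\NN$ and $\NN'$. The compensation formula in this filtration gives
\[
\EE\sum_{n\geq1}1_{\{\tau_{i,n}\leq t\}}|y^\e_i(\tau_{i,n})-y_i(\tau_{i,n})|=\Lambda\int_0^t\EE|y^\e_i(s)-y_i(s)|\,ds .
\]
Therefore
\[
d_2(t)\leq Cm(\e)+C\int_0^td_1(s)\,ds .
\]
We add this to \eqref{d1} and apply Lemma \ref{lem:gronwall} to get $d_1+d_2\leq C\eta$ on $[0,T]$, which is \eqref{main2}. Then \eqref{main1} follows from \eqref{Hbound} and \eqref{scales}. Theorem \ref{th:upper} is proved.\qed

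\begin{remark}\label{rem:mollified}
Replace $\delta_{x_i}$ by a positive measure $\nu_i$ of mass at most $1$ on $[x_i-\frac1N,x_i+\frac1N]$, and $u(x_i)$ by $\int u\,d\nu_i$. The proof of Lemma \ref{lem:heat} applies to $\int p_t(\cdot,x')\,\nu_i(dx')$ in place of $p_t(\cdot,x_i)$. The local potentials still obey the bounds of Proposition \ref{prop:bound}, as well as $\EE|y^\e_i-y_i|\leq d_1$ and $|y^\e_i-y_i|\leq\|u^\e-u\|_H$. Nothing else about the sources was used, so Theorem \ref{th:upper} remains true. This covers the mollified neuron model of \cite{G} under (A1)--(A3).
\end{remark}

\subsection{The lower bound}\label{sec:lower}

We prove Theorem \ref{th:lower}.

\step{1}{Reading the current from the potential}

\begin{lemma}\label{lem:test}
For all $h\in(0,1]$ and $N\geq2$ there is $\chi\in H$ such that
\[
\max_i|\chi(x_i)|\leq1,\qquad\frac1N\sum_i|\chi(x_i)|\geq\frac12,\qquad \frac1h\|\chi\|_{H^*}+\|\chi\|_H\leq\frac C{\omega(h)} .
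\]
\end{lemma}

\begin{proof}
Suppose that $N^2h\leq1$, so that $\omega(h)\leq2h^{1/4}N^{-1/2}$. Fix a smooth function $\Psi$ with compact support in $(-\frac12,\frac12)$ and $\Psi'(0)=1$. Take $\chi(x)=\sum_i\Psi'((x-x_i)/\sqrt h)$. The terms have disjoint supports, $\chi(x_i)=1$, and $\|\chi\|_H\leq CN^{1/2}h^{-1/4}$. Moreover $\chi$ is the derivative of a function whose $L^2$ norm is at most $CN^{1/2}h^{3/4}$, and this bounds $\|\chi\|_{H^*}$.

Suppose that $N^2h>1$, so that $\omega(h)\leq2h^{1/2}$. Take $\chi(x)=\sin(n\pi x)$ with $n=\lfloor h^{-1/2}\rfloor\in\II$. Then $\sum_i\chi(x_i)^2=N/2$, $\|\chi\|_H\leq Cn$ and $\|\chi\|_{H^*}\leq C/n$.
\end{proof}

Given $h$ and this $\chi$, define for $w\in\CC([0,T],H)$ and $0\leq t\leq T-h$
\[
\ell_t(w)=\frac1h\Big[(w_{t+h}-w_t,\chi)+\int_t^{t+h}(\partial_xw_s,\chi')\,ds\Big].
\]
This is a linear functional, and
\begin{equation}\label{ell}
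\sup_{s\leq T}\|w_s\|_H\geq c\,\omega(h)\,|\ell_t(w)| .
\end{equation}
The weak form of \eqref{pde} reads
\begin{equation}\label{weak}
\ell_t(u^\e)=\frac1h\int_t^{t+h}\frac1N\sum_i\chi(x_i)\,g(y^\e_i(s),r^\e_s(i))\,ds ,
\end{equation}
and the same holds for $u$ with $\bar g(y_i(s),\bar r_s(i))$.

Under the hypothesis of part 1, compactness of $I$ gives $\gamma_0>0$, independent of $N$, with the following property. For each $i$ there are a class $j_i$ and states $\xi_i^+,\xi^-_i\in S_{j_i}$ such that $g(u_0(x_i),\xi^+_i)-g(u_0(x_i),\xi^-_i)$ has modulus at least $\gamma_0$. We name the two states so that the product of this difference with $\chi(x_i)$ is nonnegative. Then
\[
G^\pm=\frac1N\sum_i\chi(x_i)\,g(u_0(x_i),\xi_i^\pm)\qquad\text{satisfy}\qquad G^+-G^-\geq\frac{\gamma_0}2 .
\]

\step{2}{The initial layer}
Take $h=a\e$ with $0<a\leq\min(1,T)$. Let $u^{\e,\pm}$ be the potential started from the configuration $q^\pm=(\xi^\pm_i)_i$. A given channel jumps before time $h$ with probability at most $Ca$, and up to that time the potential moves by at most $Cm(a)\leq C\sqrt a$. By \eqref{weak},
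\[
|\EE\,\ell_0(u^{\e,\pm})-G^\pm|\leq C\sqrt a .
\]
We fix $a$ so small that $\EE\,\ell_0(u^{\e,+})-\EE\,\ell_0(u^{\e,-})\geq\gamma_0/4$. The configurations $q^+$ and $q^-$ lead to the same averaged process. So for one of them $|\EE\,\ell_0(u^\e)-\EE\,\ell_0(u)|\geq\gamma_0/8$, and \eqref{ell} gives
\begin{equation}\label{low1}
\max_{q_0}\mathcal W(\e,N,q_0)\geq c\,\omega(a\e)\geq c\big(\e^{1/2}+\e^{1/4}N^{-1/2}\big).
\end{equation}

\step{3}{Long sojourns}
The last term of $\rho$ is an effect of long runs, as in the Erd\H os-R\'enyi law \cite{ER}. Let $c_1\in(0,1]$ be a constant to be chosen. Suppose that $N\leq c_1L$ and take $h=c_1\e L/N$, which lies in $[\e,1]$. Let $q_0$ be any configuration with $[q_0(i)]=j_i$ for all $i$. Below, $o(1)$ refers to $\e\to0$ and is uniform in $N\leq c_1L$.

The interval $[0,\sqrt\e]$ contains at least $\lfloor\e^{-1/2}/(4L)\rfloor$ disjoint blocks of length $2(\e+h)$. Call a block \emph{good} if, for every $i$, the measure $\NN_i$ shows in succession a reset with $o_{j_i}=\xi^+_i$, no atom during a time $h$, a reset with $o_{j_i}=\xi_i^-$, and again no atom during a time $h$. The blocks are good independently, each with probability at least
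\[
\big(p_*^2e^{-Ch/\e}\big)^N\geq e^{-C_1Nh/\e}=e^{-C_1c_1L},
\]
where $C_1$ does not depend on $c_1$. We choose $c_1$ with $C_1c_1\leq1/4$. This probability is then at least $(\e/e)^{1/4}$, so a good block exists with probability $1-o(1)$.

For each of the two processes, a change of class in $[0,\sqrt\e]$ has probability at most $CN\sqrt\e=o(1)$. On this interval both potentials stay within $Cm(\sqrt\e)=o(1)$ of $u_0$. Let $\mathrm{osc}(w)$ be the oscillation of $t\mapsto\ell_t(w)$ on $[0,\sqrt\e-h]$. We apply \eqref{weak} to the two quiet periods of a good block, and its analogue to $u$. This gives
\[
\PP\big(\mathrm{osc}(u^\e)\geq\gamma_0/3\big)=1-o(1),\qquad\PP\big(\mathrm{osc}(u)\leq\gamma_0/6\big)=1-o(1).
\]
Each of these statements involves only one of the two laws. Under any coupling, therefore, with probability $1-o(1)$ there is $t$ with $|\ell_t(u^\e-u)|\geq\gamma_0/12$. By \eqref{ell},
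\begin{equation}\label{low2}
\PP\Big(\sup_{t\leq T}\|u^\e_t-u_t\|_H\geq c\,(\e L)^{1/4}N^{-3/4}\Big)=1-o(1).
\end{equation}

So there is $\e_0>0$ such that $\mathcal W(\e,N,q_0)\geq c(\e L)^{1/4}N^{-3/4}$ whenever $\e\leq\e_0$ and $N\leq c_1L$. In all other cases $L/N\leq C$, and the right-hand side of \eqref{low1} is already at least $c\rho$. With Theorem \ref{th:upper}, this proves part 1.

For part 2, take $j_i=[q_0(i)]$ and let $\gamma_0$ be the smallest of the finitely many gaps. Then \eqref{low2} is the claim.\qed

\subsection{The central limit theorem}\label{sec:clt}

We prove Theorem \ref{th:clt}. Here $N$ is fixed and constants may depend on it, so that $m(\e)\leq C\sqrt\e$. Fix $\gamma$ with $\frac14+\frac\theta2<\gamma<\frac12$. Let $\CC_0$ be the space of continuous paths $[0,T]\to\R^\II$ which vanish at $0$. Let $\CC^\gamma_0$ be the closure of its Lipschitz elements for the $\gamma$-H\"older norm. This is a separable Banach space, in which bounded sets of $\gamma'$-H\"older paths are relatively compact when $\gamma'>\gamma$. We set
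\[
V^\e(t)=\frac1{\sqrt\e}\int_0^t\Gamma(s)\,ds .
\]

\step{1}{The limit equation}
We first check that each $\beta_i$ has bounded variation. Let $n$ be the number of jumps of $\bar r$ in $[0,T]$. Put $y_i(s)=y_i(0)$ for $s<0$ and
\[
f_h(t)=\sum_i\int_0^t|y_i(s)-y_i(s-h)|\,ds .
\]
Extend the current $\bar g(y(s),\bar r_s)$ by $0$ for $s<0$. Its distance in $L^1(0,t)$ to its translate by $h$ is at most $Cf_h(t)+C(1+n)h$. By \eqref{mild} and Fubini's theorem,
\[
f_h(t)\leq C(1+n)h+C\int_0^t(t-s)^{-1/2}f_h(s)\,ds .
\]
Hence $f_h(T)\leq C(1+n)h$ for all $h>0$. So the continuous function $y_i$ has bounded variation, and so does $\beta_i$.

The unknown in \eqref{limit} will be the charge $J$, defined by $dJ_i=\beta_iz(x_i)\,dt+dV_i$. For Lipschitz $J\in\CC_0$ put
\[
\mathcal AJ(t)=\int_0^tA_{t-s}\,dJ(s)=A_tJ(t)+\int_0^tA'_{t-s}\big(J(s)-J(t)\big)\,ds .
\]
By Lemma \ref{lem:heat}(2), the norms of $A_t$ and $A_t'$ as maps into $H^\theta$ are $O(t^{-1/4-\theta/2})$ and $O(t^{-5/4-\theta/2})$. By the choice of $\gamma$, $\mathcal A$ extends to a bounded operator from $\CC_0^\gamma$ to $\CC([0,T],H^\theta)$. Moreover $\int_0^t\mathcal AJ(s)\,ds=\int_0^tA_{t-s}J(s)\,ds$, which belongs to $H$.

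For $J\in\CC_0$ define
\[
Y_i(t)=\int_0^t\big(A_{t-s}J(s)\big)(x_i)\,ds,\qquad(\mathcal KJ)_i(t)=\int_0^t\beta_i\,dY_i .
\]
The last integral is a Riemann-Stieltjes integral, and an integration by parts shows that
\[
\Big|\int_s^t\beta_i\,dY_i\Big|\leq\big(\sup|\beta_i|+\mathrm{Var}\,\beta_i\big)\sup_{s\leq s'\leq t}|Y_i(s')-Y_i(s)| .
\]
By Lemma \ref{lem:heat}(3), $\mathcal K$ is therefore bounded from $\CC_0$ to the $\frac12$-H\"older paths. For a constant $C_\beta$ depending on $\beta$, we also have
\[
\sup_{[0,t]}|\mathcal KJ|_\infty\leq C_\beta\int_0^t(t-s)^{-1/2}\sup_{[0,s]}|J|_\infty\,ds .
\]
Iterating this inequality shows that $\sum_n\mathcal K^n$ converges in operator norm on $\CC_0$. Thus $\mathrm{Id}-\mathcal K$ is invertible on $\CC_0$. Its inverse equals $\mathrm{Id}+\mathcal K(\mathrm{Id}-\mathcal K)^{-1}$, so it is bounded on $\CC^\gamma_0$ too.

Equation \eqref{limit} means that $z=\mathcal AJ$ with $J=\mathcal KJ+V$. Since $V\in\CC_0^\gamma$ almost surely, it has the unique solution
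\[
z=\mathcal S(\bar r,V):=\mathcal A(\mathrm{Id}-\mathcal K)^{-1}V .
\]
The map $\mathcal S$ is measurable in $\bar r$, and it is linear and continuous in $V\in\CC^\gamma_0$.

\step{2}{Reduction of the problem}
By \eqref{mild}, $z^\e=\mathcal AJ^\e$ with
\[
J^\e(t)=\frac1{\sqrt\e}\int_0^t\big(g(y^\e,r^\e)-\bar g(y,\bar r)\big)\,ds .
\]
By \eqref{main2}, the paths $\bar r^\e$ and $\bar r$ coincide on $[0,T]$ with a probability which tends to $1$. On this event $J^\e=\mathcal KJ^\e+V^\e+e^\e$, where
\[
e^\e_i(t)=\frac1{\sqrt\e}\int_0^t\Big(\bar g(y^\e_i,\bar r(i))-\bar g(y_i,\bar r(i))-\beta_i\,(y_i^\e-y_i)\Big)ds .
\]
That is, $z^\e=\mathcal S(\bar r,V^\e+e^\e)$.

The last integrand is at most $C|y^\e_i-y_i|^2$ in modulus. By Theorem \ref{th:upper}, $\sup_t|y^\e_i-y_i|=O((\e L)^{1/4})$ and $\int_0^T|y^\e_i-y_i|\,dt=O((\e L)^{1/2})$ in probability. So, in probability, $e^\e$ has Lipschitz constant $O(L^{1/2})$ and supremum $O(\e^{1/4}L^{3/4})$. By interpolation, $e^\e\to0$ in probability in $\CC^\gamma_0$.

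The law of $\bar r$ does not depend on $\e$. By Lemma \ref{lem:stable}, it is now enough to prove that $(\bar r,V^\e)$ converges in law to $(\bar r,V)$, the second component being taken in $\CC_0^\gamma$.

\step{3}{Tightness}
If $0\leq t-s\leq\e$, then $|V_i^\e(t)-V_i^\e(s)|\leq C(t-s)/\sqrt\e\leq C\sqrt{t-s}$. If $t-s>\e$, then by \eqref{Rbound} and \eqref{Kbound},
\[
V^\e_i(t)-V_i^\e(s)=\sqrt\e\sum_{n:\ [n\e,(n+1)\e]\subset[s,t]}D_{n,i}+O(\sqrt\e+t-s).
\]
In both cases Lemma \ref{lem:subg} gives $\EE|V_i^\e(t)-V_i^\e(s)|^p\leq C_p(t-s)^{p/2}$ for all $p\geq2$. By Kolmogorov's criterion, $(V^\e)$ is tight in $\CC^\gamma_0$.

\step{4}{Averaging at two times}

\begin{lemma}\label{lem:ergodic}
Let $f_1,f_2:\R\times E\to\R$ be locally Lipschitz in $y$, let $a\geq0$, and put
\[
F(y,j)=\mu_j(y)\big(f_1(y,\cdot)\,e^{aQ(y)}f_2(y,\cdot)\big).
\]
Then, for each $i$, as $\e\to0$,
\[
\EE\sup_{t\leq T}\Big|\int_0^t\Big[f_1\big(y^\e_i(s-a\e),r^\e_{s-a\e}(i)\big)f_2\big(y^\e_i(s),r^\e_s(i)\big)-F\big(y_i(s),\bar r_s(i)\big)\Big]ds\Big|\to0 .
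\]
\end{lemma}

\begin{proof}
By \eqref{main2} we may replace $F(y_i,\bar r(i))$ by $F(y^\e_i,\bar r^\e(i))$. The integrand $X_s$ is then bounded and $(\FF_s)$-adapted. Fix $a'>a$, let $s\geq a'\e$ and put $s_0=s-a'\e$. Run the chain frozen at $y^\e_i(s_0)$ from the state $r^\e_{s_0}(i)$, with the atoms of $\NN_i$. By Proposition \ref{prop:bound}, given $\FF_{s_0}$, it separates from $r^\e(i)$ before time $s$ with probability at most $Ca'(m(a'\e)+\e)$. With \eqref{mixing}, we obtain
\[
|\EE[X_s\mid\FF_{s_0}]|\leq Ce^{-c(a'-a)}+o(1),
\]
where $o(1)$ is deterministic and uniform in $s$. Expanding the square gives
\[
\EE\Big(\int_0^tX_s\,ds\Big)^2\leq Ca'\e+Ce^{-c(a'-a)}+o(1).
\]
We let $\e\to0$ and then $a'\to\infty$. The supremum over $t$ is handled with a finite grid, since the integral is Lipschitz in $t$ uniformly in $\e$.
\end{proof}

\step{5}{Identification of the drift}
Let $k(a)=(4\pi a)^{-1/2}1_{\{a>0\}}$. By the method of images (formula \eqref{images}), the function $s\mapsto p_s(x_i,x_{i'})-1_{\{i=i'\}}k(s)$ and its derivative are bounded on $(0,T]$. Write $g_i(s)=g(y^\e_i(s),r^\e_s(i))$. By \eqref{mild}, $y^\e_i(t)$ is the sum of $N^{-1}\int_0^tk(s)g_i(t-s)\,ds$ and of a function with Lipschitz constant at most $C$. Hence, for $t\geq\e$ and $h\in[0,1]$,
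\begin{equation}\label{incr}
y^\e_i(t)-y^\e_i(t-h\e)=\frac{\sqrt\e}N\int_0^{t/\e}\big(k(a)-k(a-h)\big)\,g_i(t-a\e)\,da+O(\e).
\end{equation}

Let $\tilde k(a)=\int_0^1k(a-h)\,dh$. This function is absolutely continuous, it vanishes at $0$ and at infinity, and $\tilde k'(a)=k(a)-k(a-1)$. Both $\tilde k'$ and $k-\tilde k$ are integrable on $(0,\infty)$, since they are locally integrable and $O(a^{-3/2})$ at infinity.

We return to \eqref{R}, with the same abbreviations. Since $|y-\tilde y|\leq C\sqrt\e$ and $\psi$ is Lipschitz,
\[
R_i(t)=\psi(y,r)\big(y-y^\e_i(t-\e)\big)-(Q\psi)(y,r)\,(y-\tilde y)+O(\e).
\]
In the first term we use \eqref{incr} with $h=1$. In the second we use \eqref{incr} integrated over $h\in[0,1]$. For $t\geq\e$ this gives
\[
\frac{R_i(t)}{\sqrt\e}=\frac1N\int_0^{t/\e}g_i(t-a\e)\Big[\tilde k'(a)\,\psi(y,r)-(k-\tilde k)(a)\,(Q\psi)(y,r)\Big]da+O(\sqrt\e).
\]
We integrate in time and exchange the two integrals. For each $a$ we apply Lemma \ref{lem:ergodic} with $f_1=g$ and with $f_2=\psi$ or $f_2=Q\psi$. We then use dominated convergence in $a$. With $\Theta(a)=\mu_j(g\,e^{aQ}\psi)$, the function of $(y,j)$ which appears in the limit is $1/N$ times
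\[
\int_0^\infty\big[\tilde k'\,\Theta-(k-\tilde k)\,\Theta'\big]\,da=\big[\tilde k\,\Theta\big]_0^\infty-\int_0^\infty k\,\Theta'\,da=b(y,j).
\]
Here we used that $\Theta$ is bounded, that $\Theta'$ decays exponentially by \eqref{mixing}, and the definition \eqref{drift}. In view of \eqref{decomp}, we have shown that
\begin{equation}\label{Vexp}
\EE\sup_{t\leq T}\Big|V^\e_i(t)-\sqrt\e M_i(t)-\frac1N\int_0^tb(y_i(s),\bar r_s(i))\,ds\Big|\to0 .
\end{equation}

\step{6}{Identification of the noise}
We must show that the limiting Brownian motions are independent of $\bar r$. Let $\mathcal O$ be the union of the intervals $(\tau-\sqrt\e,\tau]$ over all rings $\tau\leq T$ of all channels. Its expected length is at most $C\sqrt\e$. Let $\mathcal G$ be the $\sigma$-field generated by the marked rings, the auxiliary measures and the restrictions of the $\NN_i$ to $\mathcal O$. Given $\mathcal G$, the $\NN_i$ are independent Poisson measures outside $\mathcal O$.

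Let $\Omega_\e\in\mathcal G$ be the event that, for every ring $\tau_{i,n}\leq T$, some cell contained in $(\tau_{i,n}-\sqrt\e,\tau_{i,n}]$ is a reset for $\NN_{i,n}$. Then $\PP(\Omega_\e)\to1$. By the construction of Section \ref{sec:general}, the path $\bar r$ on $[0,T]$ is $\mathcal G$-measurable on $\Omega_\e$.

Let $\hat M_i$ be $\sqrt\e$ times the compensated sum of the jumps of $\Phi_i$ which are caused by atoms outside $\mathcal O$. It is a martingale for $(\FF_t\vee\mathcal G)$. The difference $\sqrt\e M_i-\hat M_i$ has two parts. The slow jumps give an $(\FF_t)$-martingale with bracket $O(\e)$. The fast jumps in $\mathcal O$ give an $(\FF_t\vee\mathcal T)$-martingale whose bracket is at most $C$ times the length of $\mathcal O$. By Doob's inequality,
\begin{equation}\label{Mhat}
\EE\sup_{t\leq T}|\sqrt\e M_i(t)-\hat M_i(t)|^2\leq C\sqrt\e .
\end{equation}

Let $\lambda:[0,T]\to\R^\II$ be a deterministic step function, let $X=\sum_i\int\lambda_i\,d\hat M_i$, and let $\nu$ be the compensator of the jump measure of $X$. The jumps have size $O(\sqrt\e)$ and rate $O(1/\e)$. So
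\[
\Xi_t=\int_0^t\int(e^{\mathrm ix}-1-\mathrm ix)\,\nu(ds,dx)=-\frac12\langle X\rangle_t+O(\sqrt\e)
\]
is bounded, and $\exp(\mathrm iX-\Xi)$ is a bounded martingale. In particular
\begin{equation}\label{char}
\EE[\exp(\mathrm iX_T-\Xi_T)\mid\mathcal G]=1 .
\end{equation}
Consider the two bounded functions of $\bar r$
\[
\Sigma_1=\frac1N\sum_i\int_0^T\lambda_i\,b(y_i,\bar r(i))\,ds,\qquad\Sigma_2=\sum_i\int_0^T\lambda_i^2\,\sigma^2(y_i,\bar r(i))\,ds .
\]
Put $f_2(y,\xi)=\sum_{\zeta\in E_{[\xi]}\setminus\{\xi\}}\alpha_{\xi\zeta}(y)(\varphi(y,\zeta)-\varphi(y,\xi))^2$. Since the channels jump one at a time,
\[
\langle X\rangle_T=\sum_i\int_{[0,T]\setminus\mathcal O}\lambda_i^2\,f_2(y^\e_i,r^\e(i))\,ds+O(\sqrt\e).
\]
Lemma \ref{lem:ergodic} with $a=0$ and $f_1=1$ shows that $\Xi_T+\Sigma_2/2\to0$ in probability.

Let $F$ be a bounded measurable function of the path $\bar r$ on $[0,T]$. We multiply \eqref{char} by the $\mathcal G$-measurable variable $1_{\Omega_\e}F(\bar r)\exp(\mathrm i\Sigma_1-\Sigma_2/2)$ and take expectations. By \eqref{Vexp} and \eqref{Mhat},
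\[
\lim_{\e\to0}\EE\Big[F(\bar r)\exp\Big(\mathrm i\sum_i\int_0^T\lambda_i\,dV_i^\e\Big)\Big]=\EE\big[F(\bar r)\exp(\mathrm i\Sigma_1-\Sigma_2/2)\big].
\]
By \eqref{V}, the right-hand side is the expectation on the left with $V$ in place of $V^\e$. Together with Step 3, this shows that $(\bar r,V^\e)$ converges in law to $(\bar r,V)$. Theorem \ref{th:clt} is proved.\qed

\section{Example}\label{sec:example}

Consider a channel made of $d$ fast gates and one slow gate, which conducts only when all its gates are open. Each fast gate opens at rate $a_m(y)/\e$ and closes at rate $b_m(y)/\e$. The slow gate opens at rate $a_h(y)$ and closes at rate $b_h(y)$. We take these four functions positive and as in (A1). For $d=3$ this is the kinetic scheme of the sodium channel treated in \cite{GT12}.

There are two classes, $E_0$ and $E_1$, according to whether the slow gate is closed or open. The current in the conducting state is $G(y)=c_{\rm Na}(v_{\rm Na}-y)$, with $c_{\rm Na}>0$. If $u_0<v_{\rm Na}$ on $I$, the class $E_1$ is active everywhere. By Theorem \ref{th:lower}, the worst-case error of the reduced model is then exactly of order $\rho$.

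Let us compute the coefficients of \eqref{limit}. They vanish on $E_0$. On $E_1$, put $\lambda=a_m+b_m$ and $\mathsf m=a_m/\lambda$. Let $n_1,\dots,n_d\in\{0,1\}$ be the states of the fast gates, and let $P_k$ be the $k$-th elementary symmetric polynomial in $n_1-\mathsf m,\dots,n_d-\mathsf m$. The $P_k$ are orthogonal for $\mu_1$, and
\[
-QP_k=k\lambda P_k,\qquad\mu_1(P_k^2)=\binom dk\mathsf m^k(1-\mathsf m)^k,\qquad\partial_yP_k=-(d-k+1)\,\mathsf m'P_{k-1}.
\]
Since $g=G\sum_{k=0}^d\mathsf m^{d-k}P_k$, we have $\varphi=\frac G\lambda\sum_{k=1}^dk^{-1}\mathsf m^{d-k}P_k$. With $w_k=\binom dk\mathsf m^{2d-k}(1-\mathsf m)^k$, formulas \eqref{sigma} and \eqref{drift} become
\[
\sigma^2(y,1)=\frac{2G^2}\lambda\sum_{k=1}^d\frac{w_k}k,\qquad
b(y,1)=\frac{G\sqrt\lambda}2\sum_{k=1}^d\frac{w_k}{\sqrt k}\left[\Big(\frac G\lambda\Big)'+\frac{d-k}{k+1}\,\frac{G\,\mathsf m'}{\lambda\,\mathsf m}\right].
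\]
The drift is present even when the rates do not depend on the potential. In that case
\[
b(y,1)=-\frac{c_{\rm Na}^2(v_{\rm Na}-y)}{2\sqrt\lambda}\sum_{k=1}^d\frac{w_k}{\sqrt k},
\]
whose sign is opposite to that of the current. While it conducts, a channel pulls its local potential towards $v_{\rm Na}$, and so it weakens its own driving force.

\section{Concluding remarks}

Each term of $\rho$ dominates in its own range of $N$. Up to constants, the worst-case error in $\CC([0,T],H)$ is $(\e L)^{1/4}N^{-3/4}$ for $N\leq L$, then $\e^{1/4}N^{-1/2}$ for $L\leq N\leq\e^{-1/2}$, and finally $\e^{1/2}$ for $N\geq\e^{-1/2}$. The order of the error therefore never gets worse when channels are added.

Two questions are left open. We do not claim that the bound \eqref{main2} is optimal. Also, Theorem \ref{th:clt} is proved for fixed $N$ only. The factor $1/N$ in \eqref{V} suggests that the drift $b$ disappears from the leading fluctuations when $N\to\infty$.

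\appendix

\section{Estimates on the semi-group $e^{t\D}$}\label{app:heat}

\begin{lemma}\label{lem:heat}
The following hold for $0<t\leq T+2$, $n\in\{0,1\}$, $\theta\in[0,1]$ and $x,x'\in I$, with constants independent of $N$.
\begin{enumerate}
\item $0\leq p_t(x,x')\leq Ct^{-1/2}$ and $\frac1N\sum_i|\partial_t^np_t(x,x_i)|\leq Ct^{-n}\kappa(t)$.
\item $\|p_t(\cdot,x)\|_H\leq Ct^{-3/4}$ and $\|\partial_t^nA_ta\|_\theta\leq Ct^{-n-\theta/2}\kappa(t)^{1/2}|a|_2$.
\item If $a(\cdot)$ is measurable with $|a(s)|_\infty\leq1$, then $w_t=\int_0^tA_{t-s}a(s)\,ds$ satisfies, for $0\leq t<t+h\leq T+1$,
\[
\|w_{t+h}-w_t\|_\infty\leq Cm(h),\qquad\|w_{t+h}-w_t\|_H\leq C\omega(h).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The method of images gives
\begin{equation}\label{images}
p_t(x,x')=\frac1{\sqrt{4\pi t}}\sum_{k\in\mathbb Z}\Big(e^{-(x-x'+2k)^2/4t}-e^{-(x+x'+2k)^2/4t}\Big).
\end{equation}
Each number $x\pm x'+2k$ has modulus at least $\max(|x-x'|,2|k|-2)$. Hence, on bounded time intervals,
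\[
|\partial^n_tp_t(x,x')|\leq Ct^{-n-1/2}e^{-(x-x')^2/8t}.
\]
Comparison with an integral gives
\[
\frac1N\sum_i\ \sup_{|x'-x_i|\leq1/N}e^{-(x-x')^2/8t}\leq C\Big(\sqrt t+\frac1N\Big),
\]
and part 1 follows.

For part 2, we have $\|p_t(\cdot,x)\|_0^2=p_{2t}(x,x)\leq Ct^{-1/2}$. Using $2|a_ia_{i'}|\leq a_i^2+a_{i'}^2$, we also have
\[
\|A_ta\|_0^2=\frac1{N^2}\sum_{i,i'}a_ia_{i'}\,p_{2t}(x_i,x_{i'})\leq C\kappa(t)|a|_2^2 .
\]
By the spectral decomposition, $\D^ne^{t\D/2}$ maps $H^0$ to $H^\theta$ with norm at most $Ct^{-n-\theta/2}$. We apply this operator to $p_{t/2}(\cdot,x)$ and to $A_{t/2}a$.

For part 3, write
\[
w_{t+h}-w_t=\int_0^hA_sa(t+h-s)\,ds+\int_0^t(A_{s+h}-A_s)a(t-s)\,ds .
\]
Take $f=\kappa$ for the supremum norm, and $f(s)=s^{-1/2}+N^{-1/2}s^{-3/4}$ for the norm of $H$. Both functions decrease. By parts 1 and 2, the norm of $w_{t+h}-w_t$ is at most
\[
C\int_0^{2h}f(s)\,ds+Ch\int_h^{T+1}\frac{f(s)}s\,ds .
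\]
This is at most $Cm(h)$ in the first case and $C\omega(h)$ in the second.
\end{proof}

\section{Three standard tools}\label{app:tools}

The first is the singular Gronwall lemma, see \cite[Lemma 7.1.1]{Henry}.

\begin{lemma}\label{lem:gronwall}
Let $f\geq0$ be bounded and measurable on $[0,T']$, and let $0\leq p<1$. If $f(t)\leq a+C_1\int_0^t(t-s)^{-p}f(s)\,ds$ for all $t$, then $f\leq C_2a$, where $C_2$ depends only on $C_1$, $p$ and $T'$.
\end{lemma}

The second rests on the Gaussian randomization used by Hsu, Kakade and Zhang \cite{HKZ}.

\begin{lemma}\label{lem:max}
Let $D$ be a random vector in a Euclidean space with $\EE e^{\lambda\cdot D}\leq e^{C_0|\lambda|^2/2}$ for all $\lambda$. Let $B_1,\dots,B_n$ be linear maps from this space to a Hilbert space, with $\|B_k\|_{HS}\leq s_1$ and $\|B_k\|_{op}\leq s_2$. Then
\[
\EE\max_k\|B_kD\|^2\leq2C_0s_1^2+4C_0s_2^2\log n .
\]
\end{lemma}

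\begin{proof}
We may assume that $s_2>0$. Let $t=1/(4C_0s_2^2)$, let $B$ be one of the maps, and let $(\varsigma_j)$ be its singular values. Let $G$ be a standard Gaussian vector in the range of $B$, independent of $D$. Then
\[
\EE e^{t\|BD\|^2}=\EE e^{\sqrt{2t}\,B^*G\cdot D}\leq\EE e^{tC_0|B^*G|^2}=\prod_j(1-2tC_0\varsigma_j^2)^{-1/2}\leq e^{2tC_0s_1^2},
\]
because $2tC_0\varsigma_j^2\leq\frac12$. By Jensen's inequality, $t\,\EE\max_k\|B_kD\|^2\leq\log n+2tC_0s_1^2$.
\end{proof}

The third is a basic property of stable convergence, see \cite{JM}.

\begin{lemma}\label{lem:stable}
Let $(X_n,V_n)$ converge in law to $(X,V)$ in a product of Polish spaces, and suppose that every $X_n$ has the law of $X$. Let $\mathcal S(x,v)$ take values in a Polish space, and be measurable in $x$ and continuous in $v$. Then $(X_n,\mathcal S(X_n,V_n))$ converges in law to $(X,\mathcal S(X,V))$.
\end{lemma}

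\begin{proof}
Let $F$ be continuous with $|F|\leq1$, put $f(x,v)=F(x,\mathcal S(x,v))$, and let $a>0$. Choose a compact set $K_2$ which carries mass at least $1-a$ for $V$ and for every $V_n$. The map $x\mapsto f(x,\cdot)$ is measurable with values in the separable space $\CC(K_2)$. By Lusin's theorem it is continuous on a compact set $K_1$ with $\PP(X\in K_1)\geq1-a$. Then $f$ is continuous on $K_1\times K_2$, and this restriction has a continuous extension bounded by $1$. Comparing $f$ with the extension gives $\limsup_n|\EE f(X_n,V_n)-\EE f(X,V)|\leq8a$.
\end{proof}

\end{document}
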